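# A short proof, and a correction, of the bootstrap theorem for density ridges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiao's main theorem states that a multiplier bootstrap region covers a density ridge with asymptotically exact probability and stays close to the ridge. We give a short proof with fewer assumptions and a smaller coverage error, using no empirical process theory. The printed statement cannot be proved verbatim, because it is false in two respects. Its size bound lacks an exponent, and for some degenerate ridges of high codimension the coverage tends to zero. We prove exact coverage for Qiao's region in codimension one, for all flat ridges, and for regular ridges with crossings in any codimension. After moving one norm in the bootstrap statistic, we prove it under the original hypotheses without exception.

## 1. Setting and results

Let $X_1,\dots,X_n$ be i.i.d. with density $f$ on $\mathbb R^d$. Fix $1\le r<d$ and $\alpha\in(0,1)$, and put $m=d-r$ and $H=[0,1]^d$. With $K_i(x)=K((x-X_i)/h)$ and independent standard normal multipliers $e_i$, define
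$$\hat f=\frac1{nh^d}\sum_iK_i,\qquad \hat f^e=\hat f+\frac1n\sum_ie_i\,(h^{-d}K_i-\hat f).$$

For a symmetric matrix $A$ with eigenvalues $\lambda_1\ge\dots\ge\lambda_d$ and orthonormal eigenvectors $v_1,\dots,v_d$, let $\Pi(A)$ project onto the span of $v_{r+1},\dots,v_d$. Put $L=\Pi(\nabla^2f)$, let $V_x$ be the range of $L(x)$, and set $u=L\nabla f$. Define $\hat u$ and $\hat u^e$ in the same way from $\hat f$ and $\hat f^e$. Write $\lambda_j(x)$ and $\hat\lambda_j(x)$ for the Hessian eigenvalues of $f$ and $\hat f$. The ridge, assumed nonempty, and the candidate regions are
$$S=\{x\in H:u(x)=0,\ \lambda_{r+1}(x)<0\},\qquad \hat S(t)=\{x\in H:|\hat u(x)|\le t,\ \hat\lambda_{r+1}(x)<0\}.$$

In **case (a)**, $\nabla f\ne0$ somewhere on $S$, and we set $k=2$. In **case (b)**, the flat case, $\nabla f=0$ on $S$, and we set $k=1$. Write
$$\ell=\log n,\qquad \gamma_j=\sqrt{\ell/(nh^{d+2j})},\qquad \gamma=\gamma_k,\qquad \omega=\sqrt\ell/\gamma .$$

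We use the following hypotheses from [Q].

- **(F1)** $f$ is positive and of Hölder class $C^{2+\beta}$ on a neighbourhood of $H$.
- **(F2)** $\lambda_r>\lambda_{r+1}$ on $H$. The zeros of $u$ in $H$ are interior points, and $\lambda_{r+1}\neq0$ at each of them.
- **(F3)** $|u|\ge c_L\,d(\cdot,S)^{\beta'}$ near $S$, for some $c_L>0$ and $0<\beta'<\beta$.
- **(K1)** $K$ has compact support, Lipschitz second derivatives, integral one, and vanishing moments of orders $1,\dots,\lfloor\beta\rfloor$.
- **(H)** $h,\rho\to0$, $\gamma=o(\rho)$, and $\ell^{3/2}(h^\beta/\gamma+\rho^{1/\beta'}/h)\to0$.

We read (F1) on a neighbourhood of $H$, as the bias bound in [Q] also requires, and we correct evident misprints in the definitions of the Hölder and kernel classes.

Qiao assumes in addition:

- a reverse of (F3) near one point $x_*\in S$;
- a polynomial lower bound (F4) on packing numbers of a piece of $S$, on which $\nabla f\ne0$ in case (a);
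- linear independence (K2) of the first derivatives, and of the second derivatives, of $K$;
- in case (b), $\ell^{3/2}\gamma_2\to0$.

Theorem 1 needs none of these.

Let $\hat t^Q$ and $\hat t^V$ be the $(1-\alpha)$-quantiles, given the sample, of
$$T^Q=\sup_{\hat S(\rho)}\big|\,|\hat u^e|-|\hat u|\,\big|\qquad\text{and}\qquad T^V=\sup_{\hat S(\rho)}|\hat u^e-\hat u| .$$
The first is Qiao's statistic. Finally, put
$$\tau=\ell^{3/2}\big(h^\beta/\gamma+\rho^{1/\beta'}/h\big)+\ell^{9/8}\gamma_0^{1/4}.$$

### Previous results

Chen, Genovese and Wasserman [CGW] and Qiao [Q21] constructed confidence regions for ridges that are manifolds. The main theorem of [Q, §3.2] allows singular ridges. It asserts that
$$\mathbb P\big(S\subset\hat S(\hat t^Q)\big)=1-\alpha+O\Big(\tau+\ell^{3/2}(\gamma_2+h\mathbf 1_{\rm(a)})+(\ell^{1/2}\gamma_0^{1/6})^{1-\eta}\Big)\tag{1}$$
for small $\eta>0$, and that with probability at least $1-n^{-c}$,
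$$\sup_{y\in\hat S(\hat t^Q)}d(y,S)\le C\gamma.\tag{2}$$

The only argument I know for this is the one in [Q]. It uses VC classes, the inequalities of Talagrand, Dudley, Borell and Sudakov, two coupling theorems from [CCK], an anti-concentration inequality for degenerate processes, and explicit second-order expansions of eigenprojections. Vijaykumar [V] has since given a simple density bound for degenerate Gaussian maxima, with consequences for the bootstrap. This simplifies the anti-concentration step but does not address the geometry of ridges.

### New results

Consider the following openness condition.

**(O)** There is $C$ such that for all $x\in S$ and all $v\in V_x$ with $|v|\le1/C$, some $y$ satisfies
$$|y-x|\le C|v|^{1/\beta'},\qquad |u(y)-v|\le C|v|\,|y-x|.$$

Near a point of $S$, choose a $C^1$ orthonormal frame $E(y)$ of $V_y$ and put $U=E^\top u$. Call the point *regular* if $DU$ has rank $m$ there. Call it a *crossing* if $U=(z_1,\dots,z_{m-1},z_mz_{m+1})$ in centred $C^1$ coordinates on the source and target.

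**Theorem 1.** *Assume (F1)–(F3), (K1) and (H). Then $\tau\to0$, and the following hold.*

1. $\mathbb P(S\subset\hat S(\hat t^V))=1-\alpha+O(\tau)$.
2. $\mathbb P(S\subset\hat S(\hat t^Q))=1-\alpha+O(\tau)$ *if $m=1$ or (O) holds. Condition (O) always holds in case (b). It also holds whenever every point of $S$ is regular or a crossing.*
3. *For large $n$, with probability at least $1-2/n$, both regions lie within distance $C\gamma^{1/\beta'}$ of $S$.*

We will see that $\beta'\ge1$ automatically. For $\beta'=1$, part 3 is (2). The next theorem shows that neither departure from the printed statement can simply be removed.

**Theorem 2.**

- **(A)** *Under all the hypotheses of [Q], the bound (2) fails whenever $\beta'>1$.*
- **(B)** *There is an example satisfying all those hypotheses, with $d=20$, $r=1$ and $\beta'=4$, in which $\mathbb P(S\subset\hat S(\hat t^Q))\to0$ for every $\alpha$.*

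The gap behind (B) is Step 2a in the proof of the bootstrap approximation in [Q], which replaces a difference of norms by the norm of a difference. I do not claim that (O) is necessary when $m\ge2$.

Sections 2–5 prove Theorem 1. There are three simplifications:

- Both $\hat f$ and $\hat f^e$ are expanded at the true $f$, so the linearization never has to be estimated.
- One finite net replaces all chaining.
- One Lindeberg replacement compares the sample maximum directly with its bootstrap version.

Section 6 proves Theorem 2 and is not needed for Theorem 1. Throughout, $n$ is large and the constants $c,C>0$ do not depend on $n$.

## 2. Linearization

The map $\Pi$ is smooth where $\lambda_r>\lambda_{r+1}$. Hence $u\in C^\beta$, and $|u|\le C\,d(\cdot,S)^{\min(\beta,1)}$. By (F2), $S$ is compact and interior to $H$. Comparing with (F3) gives $\beta>\beta'\ge1$. In particular $\nabla^2f$ and $u$ are $C^1$.

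Let $R$ be any number with $(2\rho/c_L)^{1/\beta'}\le R\le h$, and put
$$\theta=R/h+h^\beta/\gamma .$$
For Theorem 1 we take the smallest such $R$. By (H),
$$n^{-1/2}\le\gamma\le\gamma^{1/\beta'}=o(R),\qquad \gamma_2\le\gamma/h=o(R/h).$$
Also, $h^\beta\le\gamma$ forces $h\le n^{-c}$. Thus $\gamma_0\le h\le n^{-c}$, and $\tau\to0$.

**Lemma 1.** *There is an event $\Omega$ of probability at least $1-n^{-2}$ on which*
$$|\nabla^jw(x)|\le C\gamma_j,\qquad|\nabla^jw(x)-\nabla^jw(y)|\le C\gamma_jR/h$$
*for $w\in\{\hat f-\mathbb E\hat f,\ \hat f^e-\hat f\}$, $j=1,2$, and all $x,y\in H$ with $|x-y|\le R$.*

*Proof.* Let $\psi_x=(\partial^\mu K)((x-\cdot)/h)$ with $|\mu|=j$, and let $\psi$ be either $\psi_x$ or $(h/R)(\psi_x-\psi_y)$. Then $|\psi|\le C$, and $\psi$ vanishes off a set of probability $Ch^d$. So the centred variables $\psi(X_i)-\mathbb E\psi(X_i)$ and $e_i\psi(X_i)$ have $q$th absolute moments at most $C^qq!\,h^d$. Since $nh^d\ge\ell$, Bernstein's inequality bounds their sums by $C_A\sqrt{nh^d\ell}$ outside probability $n^{-A}$, for any fixed $A$.

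In the supremum norm, $\psi$ is $n^C$-Lipschitz in $(x,y)$. A union bound over a net of polynomial size therefore makes the bound uniform, on the event $\sum|e_i|\le n^2$. With the same high probability, the centring term $(\sum e_i)\,n^{-1}\sum\psi(X_i)$ is $O(\sqrt{n\ell}\,h^d)$. Divide by $nh^{d+j}$. ∎

The derivative of $u(x)$ with respect to $f$, in the direction $w$, is
$$\Lambda_xw=L(x)\nabla w(x)+\Pi'(\nabla^2f(x))[\nabla^2w(x)]\,\nabla f(x).$$
Differentiating $\Pi^2=\Pi$ and $A\Pi=\Pi A$ shows that, if $\Pi(A)g=0$,
$$\Pi'(A)[B]\,g=\sum_{i\le r<j}\frac{(v_j^\top Bv_i)(v_i^\top g)}{\lambda_j-\lambda_i}\,v_j.\tag{3}$$
So $\Lambda_x$ takes values in $V_x$ when $x\in S$. For such $x$ put
$$a(x)=\Lambda_x(\hat f-\mathbb E\hat f),\qquad b(x)=\Lambda_x(\hat f^e-\hat f).$$

**Lemma 2.** *On $\Omega$ the following hold.*

(i) *If $x\in S$ and $|y-x|\le R$, then $\hat\lambda_{r+1}(y)<0$, $|a(x)|+|b(x)|\le C\gamma$, and*
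$$\hat u(y)=u(y)+a(x)+O(\gamma\theta),\qquad \hat u^e(y)=u(y)+a(x)+b(x)+O(\gamma\theta).$$

(ii) *If $0\le t\le\rho$ and $y\in\hat S(t)$, then $c_L\,d(y,S)^{\beta'}\le|u(y)|\le t+C\gamma$.*

*Proof.* Let $y\in H$ and $D=d(y,S)$. The two cases are unified by the inequality
$$\gamma_2|\nabla f(y)|\le C\gamma(1+D/h).\tag{4}$$
In case (a) it holds because $\gamma_2=\gamma$. In case (b) it holds because $|\nabla f(y)|\le CD$ and $\gamma_2=\gamma/h$.

By Taylor's theorem and (K1), the first two derivatives of $\mathbb E\hat f-f$ are $O(h^\beta)$. So $\hat f-f$ has gradient $O(\gamma)$ and Hessian $O(\gamma_2)$. Expanding $\Pi$ gives
$$\hat u(y)=u(y)+\Lambda_y(\hat f-f)+O\big(\gamma_2\gamma+\gamma_2^2|\nabla f(y)|\big),\tag{5}$$
and the same holds for $\hat u^e$ and $\hat f^e$.

(i) By (4), the remainder in (5) is $O(\gamma\gamma_2)=O(\gamma\theta)$. The bias contributes $O(h^\beta)=O(\gamma\theta)$. The coefficients of $\Lambda$ are Lipschitz, so for either $w$ in Lemma 1,
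$$|\Lambda_yw-\Lambda_xw|\le C\big(\gamma_1R/h+\gamma_2R+\gamma_2|\nabla f(x)|R/h\big)\le C\gamma R/h.$$
This proves the expansions. The bound on $a$ and $b$ follows from Lemma 1 and (4). The sign of $\hat\lambda_{r+1}(y)$ follows from $\max_S\lambda_{r+1}<0$ and continuity of eigenvalues.

(ii) By (4) and (5), $|u(y)|\le t+C\gamma(1+D/h)=o(1)$. Also $\lambda_{r+1}(y)\le o(1)$. Compactness and (F2) give $D=o(1)$ uniformly, so (F3) applies:
$$c_LD^{\beta'}\le|u(y)|\le t+C\gamma(1+D/h).$$
If $D>h$, dividing by $D/h$ gives $h^{\beta'}\le C\rho$, contrary to (H). Hence $D\le h$, which proves the claim. ∎

Put $T=\sup_S|\hat u|$. On $\Omega$, Lemma 2 shows that $S\subset\hat S(t)$ if and only if $T\le t$. It also shows that $\hat S(\rho)$ contains $S$ and lies within distance $R$ of it. Therefore
$$T=\sup_S|a|+O(\gamma\theta),\qquad T^Q\le T^V=\sup_S|b|+O(\gamma\theta).\tag{6}$$

## 3. The lower bound for Qiao's statistic

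In codimension one we need $u$ to grow near every ridge point. This is already forced by $\beta'<\beta$. A related one-dimensional fact appears in [E, Theorem 5].

**Lemma 3.** *There is $\eta>0$ such that, for all small $t$, every ball $B(x,t)$ contains a point at distance more than $\eta t$ from $S$.*

*Proof.* Call $x$ *full* if $d(\cdot,S)\le\eta t$ on $B(x,t)$. Suppose $x$ is full. Let $P$ be the Taylor polynomial of $u$ at $x$, so that $|u-P|\le Ct^\beta$ on $B(x,2t)$. Put $M=\sup_{B(x,t)}|P|$.

By scaling and equivalence of norms on polynomials of bounded degree, $|P|+t|DP|\le C_1M$ on $B(x,2t)$, where $C_1\ge1$ depends only on $d$ and $\beta$. Take $\eta=1/(2C_1)$. Each point of $B(x,t)$ is within $\eta t$ of a zero of $u$, so $M\le Ct^\beta+M/2$.

Hence $|u|\le Ct^\beta$ on $B(x,2t)$. By (F3), $d(\cdot,S)\le Ct^{\beta/\beta'}\le\eta t$ on that ball. So every point within distance $t$ of a full point is full. Then all of $\mathbb R^d$ is full, which is impossible because $S$ is bounded. ∎

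**Lemma 4.** *If $m=1$ or (O) holds, then $T^Q=\sup_S|b|+O(\gamma\theta)$ on $\Omega$.*

*Proof.* By (6), only the lower bound is needed. Fix $x\in S$, write $a=a(x)$ and $b=b(x)$, and let $s=C\gamma\ge|a|+|b|$. We choose $y$ and $v\in V_x$ so that
$$|y-x|\le C\gamma^{1/\beta'}\le R,\qquad u(y)=v+O(\gamma R),\qquad\big||v+a+b|-|v+a|\big|=|b|.$$

Under (O), take $v=-a$ and the corresponding $y$.

If $m=1$, then Lemma 3, (F3) and the intermediate value theorem give $y$ with $|u(y)|=2s$ and $|y-x|\le Cs^{1/\beta'}$. Take $v=L(x)u(y)$, so that $u(y)-v=(L(y)-L(x))u(y)=O(\gamma R)$. The last identity holds because $v,a,b$ are collinear and $|v|\ge|a|+|b|$.

In both cases Lemma 2(i) gives $|\hat u(y)|=O(\gamma)$, so $y\in\hat S(\rho)$. It also gives $\big||\hat u^e(y)|-|\hat u(y)|\big|=|b|+O(\gamma\theta)$. ∎

**The sufficient conditions for (O).** If $U(y)=E(x)^\top v$, then $u(y)-v=(E(y)-E(x))E(x)^\top v$. So it suffices to solve this equation within distance $C|v|^{1/\beta'}$ of $x$. By compactness of $S$, we may work locally.

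- Near a regular point, the inverse function theorem gives a solution within $C|v|$, and $\beta'\ge1$.
- Near a crossing, start from a zero with, say, $z_{m+1}=0$. To obtain $z_mz_{m+1}=s$, move $z_m$ by at most $|s|^{1/2}$ so that $|z_m|\ge|s|^{1/2}$, and solve for $z_{m+1}$. This gives a solution within $C|v|^{1/2}$. Testing (F3) at $(0,\dots,0,t,t,0,\dots,0)$ shows that $\beta'\ge2$.

In case (b), $Du=L\nabla^2f$ on $S$. This has rank $m$ because $\lambda_{r+1}<0$, so every point of $S$ is regular.

## 4. The bootstrap for a maximum

The smoothed-maximum Lindeberg method used here is that of Chatterjee [C] and Chernozhukov, Chetverikov and Kato [CCK]. Step 1 is Nazarov's argument [N] in the scale-free form of [V]. We prove everything that is needed.

**Lemma 5.** *Let $Y_i=Y(X_i)\in\mathbb R^N$, where $2\le N\le n^C$. Suppose that, for some $n^{-1/2}\le\nu\le n^{-c}$,*
$$|Y_{ij}|\le\nu\sqrt n,\qquad\mathbb EY_{ij}^2\le C,\qquad Y_{i2}=-Y_{i1},\qquad\operatorname{Var}Y_{i1}\ge c.$$
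*Put*
$$Z=\max_j\frac1{\sqrt n}\sum_i(Y_{ij}-\mathbb EY_{ij}),\qquad Z^e=\max_j\frac1{\sqrt n}\sum_ie_i(Y_{ij}-\bar Y_j).$$
*Let $W$ be a function of the sample, and $W^e$ a function of the sample and the multipliers. Suppose that $|W-Z|+|W^e-Z^e|\le\delta$ with probability at least $1-n^{-2}$, and that $\kappa:=\ell\delta+\ell^{5/4}\nu^{1/4}\to0$. Then the conditional $(1-\alpha)$-quantile $\hat q$ of $W^e$ satisfies*
$$\mathbb P(W\le\hat q)=1-\alpha+O(\kappa).$$

*Proof.* Let $\Sigma$ and $\hat\Sigma$ be the population and sample covariances. The products $Y_{ij}Y_{ij'}$ are bounded by $n\nu^2$ and have variance at most $Cn\nu^2$. By Bernstein's and Markov's inequalities, with probability $1-O(1/n)$ the sample satisfies
$$\max_{j,j'}|\hat\Sigma_{jj'}-\Sigma_{jj'}|\le C\nu\sqrt\ell,\qquad\mathbb P(|W^e-Z^e|>\delta\mid X)\le1/n.$$
Fix such a *good* sample, so that $\hat\Sigma$ is now a deterministic matrix. Let $\Psi$ be the distribution function of $\max_jG_j$, where $G\sim N(0,\hat\Sigma)$. This is the conditional distribution function of $Z^e$.

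**Step 1: $\Psi$ has density at most $C\ell/t$ at each $t>0$.** Write $G_j=\langle c_j,g\rangle$ with $g$ standard Gaussian, and discard zero or repeated vectors $c_j$. Let $\mathcal P=\{z:\langle c_j,z\rangle\le t\text{ for all }j\}$. Let $g_j$ be the projection of $g$ onto the hyperplane $\langle c_j,\cdot\rangle=t$; it is independent of $G_j$. Put $p_j=\mathbb P(g_j\in\mathcal P)$ and $s_j=t/|c_j|$. With $\phi$ and $\bar\Phi$ the standard normal density and tail,
$$t\,\Psi'(t)=\sum_jp_js_j\phi(s_j).$$

On the event $\{G_j>t,\ g_j\in\mathcal P\}$, the point of $\mathcal P$ nearest to $g$ is $g_j$. That point and the normal $g-g_j$ determine the hyperplane, hence $j$. So these events are disjoint, and $\sum_jp_j\bar\Phi(s_j)\le1$.

Use Mills' inequality $s\phi(s)\le(1+s^2)\bar\Phi(s)$ when $s^2\le4\log N$, and $s\phi(s)\le e^{-s^2/4}\le1/N$ otherwise. This gives $t\,\Psi'(t)\le2+4\log N$.

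**Step 2: replacement.** Put $\varepsilon=(\ell\nu)^{1/4}$ and $\lambda=\varepsilon^{-1}\log N$, so that $\lambda\nu\le1$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define
$$M(z)=\lambda^{-1}\log\sum_je^{\lambda z_j},\qquad\pi_j=\partial_jM,\qquad\varphi(z)=\chi\Big(\frac{M(z)-t}\varepsilon\Big).$$
Then $\mathbf 1\{\max z_j\le t\}\le\varphi(z)\le\mathbf 1\{\max z_j\le t+2\varepsilon\}$. The $\pi_j$ are probability weights with $\partial_i\pi_j=\lambda\pi_j(\mathbf 1_{i=j}-\pi_i)$. Hence
$$\sum_{i,j}|\partial_{ij}\varphi|\le C\ell\varepsilon^{-2},\qquad|\partial_v^3\varphi|\le C\ell^2\varepsilon^{-3}\sum_j\pi_j|v_j|^3.$$

By Jensen's inequality, $\pi_j(z+sv)\le\pi_j(z)e^{\lambda|v_j-\bar v|}$ for $0\le s\le1$, where $\bar v=\sum_i\pi_i(z)v_i$. Let $v$ be either a fresh copy of $(Y_1-\mathbb EY_1)/\sqrt n$ or a $N(0,\hat\Sigma/n)$ vector. For fixed $z$,
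$$\mathbb E\,|v_j|^3e^{\lambda|v_j-\bar v|}\le C\nu/n .$$
In the first case this follows from $|v_j|\le2\nu$ and $\mathbb Ev_j^2\le C/n$. In the second it follows from Cauchy–Schwarz, since $v_j$ and $v_j-\bar v$ are Gaussian with variance $O(1/n)$ and $\lambda\le\sqrt n$.

Replace $n$ independent summands of the first kind by summands of the second kind, one at a time. In each Taylor expansion the first-order terms have mean zero. So $\mathbb E\varphi$ changes in total by at most
$$C\ell\varepsilon^{-2}\nu\sqrt\ell+C\ell^2\varepsilon^{-3}\nu\le C\ell\varepsilon .$$
Therefore, for all $t$,
$$\Psi(t-2\varepsilon)-C\ell\varepsilon\le\mathbb P(Z\le t)\le\Psi(t+2\varepsilon)+C\ell\varepsilon .$$

**Step 3: quantiles.** Let $F$ be the distribution function of $W$, and $\hat F$ the conditional one of $W^e$. Steps 1 and 2 give, for each fixed $t_0>0$,
$$\sup_{t\ge t_0}\big(|F(t)-\Psi(t)|+|\hat F(t)-\Psi(t)|\big)\le C\kappa.\tag{7}$$
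Since $\max_jG_j\ge|G_1|$ and $\hat\Sigma_{11}\ge c/2$, we can fix $t_0$ with $\Psi(t_0)\le(1-\alpha)/2$. Then $\hat q>t_0$. As $\Psi$ is continuous, (7) gives $|F(\hat q)-(1-\alpha)|\le C\kappa$ for every good sample.

For good samples, $W\le\hat q$ thus implies $F(W)\le1-\alpha+C\kappa$, and $W>\hat q$ implies $F(W-)\ge1-\alpha-C\kappa$. These two events have probabilities at most $1-\alpha+C\kappa$ and $\alpha+C\kappa$ respectively. ∎

## 5. Proof of Theorem 1

For $x\in S$ put $Y_i(x)=h^{k-d/2}\Lambda_xK_i$. Then
$$\omega a(x)=\frac1{\sqrt n}\sum_i\big(Y_i(x)-\mathbb EY_i(x)\big),\qquad\omega b(x)=\frac1{\sqrt n}\sum_ie_i\big(Y_i(x)-\bar Y(x)\big).$$
On $S$, the differential operator $\Lambda_x$ has order at most $k$. So $|Y_i(x)|\le Ch^{-d/2}\mathbf 1\{|X_i-x|\le Ch\}$, which gives $\mathbb E|Y_i(x)|^2\le C$ and $\mathbb EY_i(x)=O(h^{d/2})$.

**One nondegenerate coordinate.** Choose $x_0\in S$, with $\nabla f(x_0)\neq0$ in case (a), and let $z_0=v_d(x_0)$. Let $\mathcal D$ be the order-$k$ part of $z_0^\top\Lambda_{x_0}$. In case (b), $\mathcal D=\partial_{z_0}$. In case (a), (3) gives $\mathcal D=\partial_{z_0}\partial_{z'}$ for some $z'\ne0$. A nonzero compactly supported function has no identically vanishing directional derivative. Hence
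$$\operatorname{Var}\big(z_0^\top Y_i(x_0)\big)\to f(x_0)\int(\mathcal DK)^2>0.$$

**Coverage.** Use the coordinates $z^\top Y_i(x)$, where $x$ runs over an $R$-net of $S$ containing $x_0$, and $z$ runs over an $R$-net of the unit sphere containing $\pm z_0$. There are at most $CR^{-2d}\le Cn^d$ coordinates.

By Lemma 2(i), $a$ and $b$ vary by $O(\gamma\theta)$ between points of $S$ at distance at most $R$. So on $\Omega$, the maxima $Z$ and $Z^e$ are within $C\sqrt\ell\,\theta$ of $\omega\sup_S|a|$ and $\omega\sup_S|b|$.

By (6), Lemma 5 applies to $W=\omega T$ and $W^e=\omega T^V$, with $\delta=C\sqrt\ell\,\theta$ and $\nu=C(nh^d)^{-1/2}$. These values give $\kappa=O(\tau)$, proving part 1. Under the conditions of part 2, Lemma 4 lets us take $W^e=\omega T^Q$ instead.

**Size.** On $\Omega$ we have $T^Q\le T^V\le C\gamma$. With probability at least $1-1/n$, $\mathbb P(\Omega^c\mid X)\le1/n\le\alpha$, and then both quantiles are at most $C\gamma\le\rho$. Lemma 2(ii) gives part 3. ∎

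## 6. Proof of Theorem 2

### (A) The size bound

Let $\beta'>1$, and suppose $|u|\le C\,d(\cdot,S)^{\beta'}$ near $x_*$. Lemma 3 gives a deterministic $y$ with $|y-x_*|\le\ell\gamma\le R$ and $d(y,S)>\eta\ell\gamma$. Since $\gamma\le n^{-c}$, we have $\omega|u(y)|\to0$. On $\Omega$, Lemma 2(i) gives
$$\omega|\hat u(y)|\le\omega|a(x_*)|+o(1),\qquad\omega T^Q\ge\omega|b(x_0)|-2\omega|a(x_0)|-o(1).$$

Fix $\varepsilon>0$ so small that $\mathbb P(\omega|b(x_0)|\le5\varepsilon\mid X)\le(1-\alpha)/2$ for good samples. The vector $\omega(a(x_*),a(x_0))$ is tight, and by the central limit theorem all its subsequential limits are centred Gaussian. So it has norm less than $\varepsilon$ with probability bounded away from zero.

On that event, apart from a set of probability $o(1)$, we have $\omega\hat t^Q\ge2\varepsilon\ge\omega|\hat u(y)|$. Thus $y\in\hat S(\hat t^Q)$, which contradicts (2). ∎

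### (B) Coverage tending to zero

We construct a ridge near which $u$ points essentially along one line. The difference of norms in $T^Q$ then misses part of the bootstrap perturbation.

**The density.** Take $d=20$ and $r=1$, and centre $H$ at the origin. Write $x=(x_1,z)$ and $s=Mx_1$, with $M$ a large constant. Let $\Gamma$ be the circle of radius $1/4$ about $0$ in the $(x_3,x_4)$-plane. Define
$$q=(x_3^2+x_4^2-\tfrac1{16})^2+x_2^2+\sum_{i\ge5}x_i^2,$$
$$G=\tfrac15s^5+\tfrac13s^3|z|^2+s|z|^4q^2,\qquad P=s^4+s^2|z|^2+|z|^4q^2 .$$
The zero set of $P$ is $\Gamma\cup\{0\}$. Moreover $P\ge c\,d(\cdot,\Gamma\cup\{0\})^4$ on $H$, and $P\le C|x|^4$ near $0$. We have $\partial_1G=MP$ and
$$|\nabla_zG|\le|s|^3|z|+|s||z|^3q\,(4q+2|z||\nabla q|).$$
Here $|s|^3|z|\le P\min(1,|s|/|z|)$ and $|s||z|^3q\le P$. So, for $M$ large, on $H$,
$$\nabla G=MP\,(\mathbf e_1+\zeta),\qquad|\zeta(x)|\le\min\big(\tfrac1{10},\,C\,d(x,\Gamma)\big).$$

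Let $o=-100(\mathbf e_1+\mathbf e_2)$ and $\psi_0(x)=-|x-o|$. The Hessian of $\psi_0$ has eigenvalue $0$ in the direction $g=(x-o)/|x-o|$, and eigenvalue $-1/|x-o|$ on $g^\perp$. For a small fixed $\varepsilon>0$, solve
$$|\nabla\psi|^2=1+\varepsilon G,\qquad\psi=\psi_0\ \text{ and }\ \partial_1\psi<0\ \text{ on }\{x_1=0\}.$$
At $\varepsilon=0$ the characteristics are rays from $o$. They cross $\{x_1=0\}$ transversally and foliate a neighbourhood of $H$. This persists for small $\varepsilon$, so the method of characteristics gives a smooth solution near $H$ that is $C^2$-close to $\psi_0$. In particular its Hessian has $\lambda_1>\lambda_2$, $\lambda_2<0$ and $|L\mathbf e_1|\ge1/2$ on $H$.

Set $f=\frac12+c_0\psi$ near $H$, with $c_0>0$ small, and extend $f$ to a density. Differentiating the equation gives $2\nabla^2\psi\,\nabla\psi=\varepsilon\nabla G$. Applying $L$, which commutes with the Hessian, gives
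$$u=\tfrac12c_0\varepsilon M\,P\,\mathcal N(\mathbf e_1+\zeta),\qquad \mathcal N(x)=\big(\nabla^2\psi(x)|_{V_x}\big)^{-1}L(x).\tag{8}$$
Thus $|u|\asymp P$ and $S=\Gamma\cup\{0\}$. All of Qiao's conditions (F1)–(F4) hold, in case (a), with $\beta=7$, $\beta'=4$ and $x_*=0$.

**Kernel and tuning.** Take a smooth radial $K$ satisfying (K1). Condition (K2) holds on any ball containing its support, as one sees by Fourier transformation. Take $h=n^{-1/36}$ and $\rho=h^5$. Then $\omega=h^{-6}$ and (H) holds.

We use radial symmetry only through the rotation invariance of the tensor $\int\nabla^2K\otimes\nabla^2K$. If support in $[0,1]^d$ is required, a product kernel $\prod_iK_0(x_i)$ with $\|K_0\|_2^2\|K_0''\|_2^2/\|K_0'\|_2^4=3$ has this invariance too. Such a $K_0$ exists by continuity, since adding oscillating terms with vanishing moments makes the ratio close to $1$ or arbitrarily large.

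On $\{x_1=0\}$ we have $G=0$, so $\nabla\psi=\nabla\psi_0$ there. On $\Gamma$ we also have $\nabla^2\psi\,\nabla\psi=0$, which determines the one remaining second derivative $\partial_{11}\psi$. Hence $\nabla^2\psi=\nabla^2\psi_0$ on $\Gamma$. By (3), the second-order part of $\Lambda_xw$ on $\Gamma$ is $|x-o|\,L\,\nabla^2w\,g$. Both $f$ and $|x-o|$ are constant on $\Gamma$, so for a constant $\sigma>0$,
$$\operatorname{Cov}Y_i(x)=\sigma^2L(x)+O(h),\qquad x\in\Gamma.$$

**Discretization.** Use Lemma 2 with $R=h/\ell$. Take an equally spaced $R/2$-net $p_1,\dots,p_J$ of $\Gamma$, with $J\asymp\ell/h$. In the $19$-dimensional space $V_{p_j}$ define
$$\mathcal L_j=\mathbb R\,\mathcal N(p_j)\mathbf e_1,\qquad A_j=\frac{\omega a(p_j)}\sigma,\qquad B_j=\frac1{\sigma\sqrt n}\sum_ie_iY_i(p_j).$$

By Bernstein's inequality, with probability tending to one, every $\bar Y(p_j)$ is $O(n^{-c})$ and every $B_j$ has conditional covariance $L(p_j)+O(n^{-c})$. We work with such samples. On the ball of radius $\ell$, the conditional density of $B_j$ is then within a factor $2$ of the standard Gaussian density. With probability tending to one, all $B_j$ lie in that ball and $B_j=\omega b(p_j)/\sigma+O(n^{-c})$.

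By Lemma 2(ii), each $y\in\hat S(\rho)$ has $|u(y)|\le2\rho$ and lies within $R$ of $0$ or of some $p_j$. In the latter case, (8) puts $u(y)$ within $C\rho R=C/(\omega\ell)$ of the line $\mathcal L_j$. Therefore
$$\frac{\omega T^Q}\sigma\le\max\Big(\frac{\omega|b(0)|}\sigma,\ \max_j\Delta_j\Big)+C\ell^{-1/2},\qquad\Delta_j=\sup_{w\in A_j+\mathcal L_j}\big||w+B_j|-|w|\big|.\tag{9}$$

Let $Q(t)=\mathbb P(\chi_{19}>t)$, and choose $t$ with $Q(t)=\ell h$. Since $Q(t)\asymp t^{17}e^{-t^2/2}$,
$$t\asymp\sqrt\ell,\qquad Q(t+s)\asymp\ell h\,e^{-ts}\quad(|s|\le1).$$

**The true statistic exceeds $\sigma t/\omega$.** Choose $\asymp1/h$ of the points $p_j$ with disjoint kernel supports. Their $B_j$ are conditionally independent, and each has norm above $t+C\ell^{-1/2}$ with probability at least $c\ell h$. Hence $\mathbb P(\omega T^V\le\sigma t)\le e^{-c\ell}+o(1)$. By (7), applied to $T$ and $T^V$ as in Section 5,
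$$\mathbb P(\omega T\le\sigma t)\to0.\tag{10}$$

**Qiao's statistic does not.** Let $\vartheta$ be the angle between nonzero vectors $w$ and $B$, and put $\Delta=\big||w+B|-|w|\big|$. Heron's formula gives
$$4|w|^2|B|^2\sin^2\vartheta=(|B|^2-\Delta^2)\big((|w+B|+|w|)^2-|B|^2\big)\le8|B||w|(|w|+|B|)(|B|-\Delta).$$
Therefore
$$\Delta\le|B|-\tfrac14\min(|w|,|B|)\sin^2\vartheta.\tag{11}$$

Put $\delta=\ell^{-1/8}$ and $t'=t-C\ell^{-1/2}$. Call $j$ *aligned* if $A_j$ is within $\delta$ of $\mathcal L_j$, or if $B_j/|B_j|$ is within $\delta$ of the plane $\mathcal L_j+\mathbb RA_j$.

The Berry–Esseen theorem for convex sets [B] bounds the normal approximation error for a normalized sum of i.i.d. standardized vectors $\xi_i$, in fixed dimension, by $C\,\mathbb E|\xi_1|^3/\sqrt n$. Here that is $O((nh^d)^{-1/2})$. So the first alternative, which depends only on the sample, has probability $O(\delta^{18})$. A standard Gaussian vector has a uniform direction independent of its norm. That direction is within $\delta$ of a given plane with probability $O(\delta^{17})$. Hence
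$$\mathbb P\big(j\text{ aligned},\ t'<|B_j|\le\ell\big)\le C\delta^{17}\ell h .$$

If $j$ is not aligned, every $w\in A_j+\mathcal L_j$ has $|w|\ge\delta$ and $\sin\vartheta\ge\delta$. By (11), $\Delta_j>t'$ then forces $|B_j|>t'+\delta^3/4$. A union bound gives
$$\mathbb P\big(\max_j\Delta_j>t'\big)\le CJ\ell h\big(\delta^{17}+e^{-t\delta^3/4}\big)+o(1)\le C\ell^2\big(\ell^{-17/8}+e^{-c\ell^{1/8}}\big)+o(1)\to0 .$$

Since $\omega|b(0)|=O_{\mathbb P}(1)$, (9) gives $\mathbb P(\omega T^Q>\sigma t)\to0$. By Markov's inequality, $\omega\hat t^Q\le\sigma t$ with probability tending to one. Coverage requires $T\le\hat t^Q$, so by (10) its probability tends to zero. ∎
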